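# On the $q$-log-convexity of $\sum_{k=0}^n\binom nk^r\binom{n+k}k^sq^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For positive integers $r$ and $s$, let $A_n(r,s;q)=\sum_{k=0}^n\binom nk^r\binom{n+k}k^sq^k$. We show that these polynomials are strongly $q$-log-convex if $r+s\le3$, and are not even $q$-log-convex if $r+s\ge4$. In particular, for $\beta_n(q)=A_n(2,1;q)$ and every $n\ge1$, the polynomial
$$\beta_{n-1}(q)\beta_{n+1}(q)-\beta_n(q)^2$$
has nonnegative coefficients. This confirms a conjecture made by Z.-W. Sun in 2011. We also determine when the sequence has the Stieltjes moment property, pointwise or coefficientwise, which completes the answer to a question of Y. Wang and B.-X. Zhu.

2020 *Mathematics Subject Classification*. Primary 05A20; Secondary 11B65, 26C10, 60E15.

*Keywords*. Apéry polynomials, $q$-log-convexity, real zeros, Stieltjes moment sequences.

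## 1. Introduction

R. Apéry's irrationality proofs [A] for $\zeta(2)$ and $\zeta(3)$ rest on the numbers
$$\sum_{k=0}^n\binom nk^2\binom{n+k}k\quad\text{and}\quad\sum_{k=0}^n\binom nk^2\binom{n+k}k^2\qquad(n\in\mathbb N=\{0,1,2,\ldots\}).$$
Both sequences are log-convex; see W.Y.C. Chen and E.X.W. Xia [CX] for a refinement.

Log-convexity has a coefficientwise version. A sequence $(P_n(q))_{n\ge0}$ of real polynomials is *strongly $q$-log-convex* if
$$P_{M-1}(q)P_N(q)-P_M(q)P_{N-1}(q)$$
has nonnegative coefficients whenever $1\le M<N$. It is *$q$-log-convex* if this holds for $N=M+1$ (cf. L.L. Liu and Y. Wang [LW]). Chen, Tang, Wang and Yang [CTWY] proved that the polynomials $\sum_{k=0}^n\binom nk^2q^k$ are $q$-log-convex. For recent results on Baxter and Hoggatt polynomials, see [LM] and [CS].

In 2011 Z.-W. Sun [S11] conjectured the $q$-log-convexity of several sequences, one of which is
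$$\beta_n(q):=\sum_{k=0}^n\binom nk^2\binom{n+k}kq^k\quad(n\in\mathbb N).\tag{1.1}$$
D.Q.J. Dou and A.X.Y. Ren [DR1, DR2] confirmed his conjectures for two self-reciprocal families, using the symmetry of the coefficients. The polynomials (1.1) have no such symmetry, and in 2026 Sun [S26] recorded this case as still open.

Wang and B.-X. Zhu [WZ] call $(P_n(q))_{n\ge0}$ a *$q$-Stieltjes moment sequence* if every minor of $[P_{i+j}(q)]_{i,j\ge0}$ has nonnegative coefficients. They call it a *pointwise Stieltjes moment sequence* if every such minor is nonnegative for all $q\ge0$. For
$$A_n(r,s;q):=\sum_{k=0}^n\binom nk^r\binom{n+k}k^sq^k\quad(n\in\mathbb N),\tag{1.2}$$
they proved that $(A_n(1,1;q))_{n\ge0}$ is a $q$-Stieltjes moment sequence [WZ, Corollary 3.4]. In [WZ, Section 5] they asked for which positive integers $r,s$ the sequence (1.2) is strongly $q$-log-convex, or has one of the two moment properties.

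The following theorem settles Sun's conjecture and all three parts of this question.

**Theorem 1.1.** *Let $r$ and $s$ be positive integers.*

(i) *If $r+s\le3$, then $(A_n(r,s;q))_{n\ge0}$ is strongly $q$-log-convex. In particular, $(\beta_n(q))_{n\ge0}$ is $q$-log-convex.*

(ii) *If $r+s\ge4$, then the coefficient of $q^2$ in*
$$A_{n-1}(r,s;q)A_{n+1}(r,s;q)-A_n(r,s;q)^2\tag{1.3}$$
*is negative for all sufficiently large $n$. This remains true when $r$ or $s$ is zero.*

(iii) *The sequence $(A_n(r,s;q))_{n\ge0}$ is a pointwise Stieltjes moment sequence if and only if $r=s=1$. The same holds for the $q$-Stieltjes moment property.*

*Remark* 1.1. For $r=s=2$ and $n=4$, the coefficient of $q^2$ in (1.3) is $-1600$. Sun [S26, Conjecture 1.1(i)] also predicted that $(\sum_{k=0}^n\binom{n+k}k^mq^k)_{n\ge0}$ is $q$-log-convex for each $m\ge2$. Part (ii) with $r=0$ refutes this for every $m\ge4$.

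Nearly all the work lies in part (i). A telescoping identity reduces the sign of each coefficient to a comparison between a second moment and a third moment of a sum of independent Bernoulli variables. We estimate such moments in Section 2 and prove Theorem 1.1 in Section 3. Section 4 contains two open problems.

## 2. Moments of real-rooted sequences

In this section $(r,s)$ is $(2,1)$ or $(1,2)$. For $0\le k\le n$ put
$$a(n,k)=\binom nk^r\binom{n+k}k^s\quad\text{and, if }n\ge1,\quad b(n,k)=\binom nk^r\binom{n+k-1}k^s.$$
Both are taken to be zero for all other integers $k$. Then
$$a(n-1,k)=\Big(1-\frac kn\Big)^rb(n,k),\qquad a(n,k)=\Big(1+\frac kn\Big)^sb(n,k),\tag{2.1}$$
$$(k+1)^3b(n,k+1)=(n-k)^r(n+k)^sb(n,k).\tag{2.2}$$

Call a nonzero, finitely supported sequence $u=(u_l)_{l\in\mathbb Z}$ of nonnegative numbers *real-rooted* if $\sum_lu_lw^l$ has no nonreal zero. Shifting or reversing a sequence preserves this property.

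**Lemma 2.1** (Maló [M]; see also [GW])**.** *The termwise product of two real-rooted sequences is real-rooted or zero.*

We use the classical Bernoulli representation (cf. [P]). If $u$ is real-rooted and supported on $\mathbb N$, then
$$\frac{\sum_lu_lw^l}{\sum_lu_l}=\prod_i(1-p_i+p_iw)\quad\text{with }0\le p_i\le1.$$
Set
$$\chi(p)=p(1-p)(1-2p)\quad\text{and}\quad\nu_u(p)=|\{i:p_i>p\}|\quad(0<p<1).$$
Choose $l$ with probability proportional to $u_l$. Its mean, variance and third central moment are respectively
$$\sum_ip_i=\int_0^1\nu_u(p)\,dp,\qquad\sigma^2=\sum_ip_i(1-p_i),\qquad\kappa=\sum_i\chi(p_i)=\int_0^1\chi'(p)\nu_u(p)\,dp.\tag{2.3}$$
In particular,
$$|\kappa|\le\sigma^2\le\mathbb E\,l.\tag{2.4}$$
Note that $\chi'(p)=1-6p(1-p)$ lies between $-1/2$ and $1$ on $[0,1]$.

Write $u\preceq v$ if $\nu_u\le\nu_v$ outside a finite set. Shifting $u$ one place to the right adds $1$ to $\nu_u$. If $u$ is supported on $[0,t]$, the reflection $l\mapsto t-l$ replaces $\nu_u(p)$ by $t-\nu_u(1-p)$ outside a finite set. So reflection reverses $\preceq$.

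The next lemma is a form of a classical argument of Laguerre.

**Lemma 2.2.** *Let $u$ be real-rooted and supported on $[0,n]$, and let $\alpha\ge0$. Then*
$$((n-l)u_l)\preceq(u_l)\preceq((l+\alpha)u_l)\preceq(lu_l),$$
*where zero sequences are to be omitted, and all the remaining sequences are real-rooted.*

*Proof.* We may assume that $f(w)=\sum_lu_lw^l$ is not a monomial. Let $w_1,\ldots,w_d\le0$ be its zeros, and put
$$G(w)=\frac{wf'(w)}{f(w)}=\sum_{i=1}^d\frac w{w-w_i}.$$
As $w$ moves from $0$ to $-\infty$, the function $G$ starts in $[0,n)$ and decreases strictly between poles. It jumps from $-\infty$ to $+\infty$ at each negative zero of $f$, and finally tends to $d$ from above. At a negative zero of $f$, the polynomials $(G+\alpha)f$ and $(n-G)f$ have multiplicity one less than $f$.

Fix $w<0$ outside a finite set, and count zeros in $(w,0]$ with multiplicity. By the above, $(G+\alpha)f$ has one more zero than $f$ if $G(w)<-\alpha$, and equally many otherwise. Likewise $(n-G)f$ has one fewer zero than $f$ if $G(w)>n$, and equally many otherwise.

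Letting $w\to-\infty$ accounts for all zeros of both polynomials. The inequalities follow because $\nu_u(p)$ is the number of zeros of $f$ in $(1-1/p,0]$. $\square$

By Lemmas 2.1 and 2.2, the sequences $a(n,\cdot)$ and $b(n,\cdot)$ are real-rooted. For $n\ge2$, so is
$$e(n,k):=\binom nk^2\binom{n+k-2}k\quad(0\le k\le n).$$

**Theorem 2.1.** *Let $0\le M<N$, $j=N-M$ and $0\le t\le M+N$. Choose $(k,l)$ with $k+l=t$ with probability proportional to $a(M,k)a(N,l)$. Let $\kappa$ be the third central moment of $l$, and let $\delta=\mathbb E(l-k)/2$. Then*
$$\kappa\le\delta.\tag{2.5}$$
*If $(r,s)=(2,1)$ and $M\ge1$, then moreover*
$$\kappa\le j\,\chi(\delta/j).\tag{2.6}$$

*Proof.* Put $v_l=a(M,t-l)a(N,l)$, $v_l^*=v_{t-l}$ and $\Delta=\nu_v-\nu_{v^*}$. By (2.3),
$$\int_0^1\Delta(p)\,dp=2\delta\quad\text{and}\quad\int_0^1\chi'(p)\Delta(p)\,dp=2\kappa.\tag{2.7}$$

For $M<n\le N$, apply Lemma 2.2 to $(a(N,t-l)b(n,l))_l$. Together with (2.1), this gives
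$$(a(N,t-l)a(n-1,l))_l\preceq(a(N,t-l)a(n,l))_l.$$
Hence $v^*\preceq(a(N,t-l)a(N,l))_l$. The last sequence is invariant under $l\mapsto t-l$, so by reflection it is $\preceq v$. Thus $\Delta\ge0$, and (2.5) follows from (2.7) and $\chi'\le1$.

Now let $(r,s)=(2,1)$ and $M\ge1$. We claim that $\Delta\le j$. This is clear if $t<j$, since $\nu_v\le t$. Suppose that $t\ge j$. For $n\ge2$ we have
$$a(n,h)=\frac{(h+n)(h+n-1)}{n(n-1)}e(n,h)\quad\text{and}\quad a(n-1,h-1)=\frac{h^3}{n^2(n-1)}e(n,h).$$
Let $0\le i<j$, $n=N-i$ and $u_h=a(M,t-i-h)e(n,h)$. Lemma 2.2 yields
$$((h+n)(h+n-1)u_h)\preceq(h(h+n-1)u_h)\preceq(h^2u_h)\preceq(h^3u_h).$$
None of these sequences is zero, because $0\le t-i-1\le M+n-1$. With $l=h+i$, this says that
$$(a(M,t-l)a(N-i,l-i))_l\preceq(a(M,t-l)a(N-i-1,l-i-1))_l.$$
Therefore $v\preceq(a(M,t-l)a(M,l-j))_l$. The last sequence is invariant under $l\mapsto t+j-l$, and this reflection carries $v$ to $(v^*_{l-j})_l$. So $v\preceq(v_{l-j}^*)_l$, which proves the claim.

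It follows that $p_0=\delta/j$ lies in $[0,1/2]$. The function $\chi'(p)-\chi'(p_0)$ is nonnegative on $I=[0,p_0]\cup[1-p_0,1]$ and negative on the rest of $[0,1]$. Hence
$$2\kappa-2\delta\chi'(p_0)\le j\int_I(\chi'(p)-\chi'(p_0))\,dp=2j\chi(p_0)-2\delta\chi'(p_0),$$
which is (2.6). $\square$

*Remark* 2.1. Comparisons of the zeros of termwise products, of the kind used above, go back to J. Garloff and D.G. Wagner [GW].

We also need a lower bound for a second moment. All decimal constants below are exact.

**Lemma 2.3.** *Let $(v_l)$ be a finitely supported probability distribution on $\mathbb Z$, and let $\xi\in\mathbb R$. Suppose that $v_{l-1}v_{l+1}\ge0.03\,v_l^2$ whenever $|l-\xi|\le0.51$. Then*
$$\sum_l(l-\xi)^2v_l\ge0.256.$$

*Proof.* After a translation and a reflection, we may assume $0\le\xi\le1/2$. Put $\omega_l=(l-\xi)^2-0.256$, which is positive for $l\ne0,1$. We must show that $\sum_l\omega_lv_l\ge0$.

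Suppose that $\xi\le0.49$. Then $\omega_1>0$, and $d=-\omega_0$ lies in $[0.0159,0.256]$. The expression
$$0.12\,\omega_{-1}\omega_1-d^2=0.12\big((1+d)^2-1.024\big)-d^2$$
is concave in $d$ and positive at both ends of this interval. So the AM-GM inequality gives
$$\omega_{-1}v_{-1}+\omega_1v_1\ge\sqrt{0.12\,\omega_{-1}\omega_1}\,v_0\ge dv_0.$$

Suppose that $\xi>0.49$. The hypothesis now applies to both $l=0$ and $l=1$, so $v_{-1}+v_2\ge0.03\max\{v_0,v_1\}$. This suffices, since $\omega_{-1},\omega_2>1$, $\omega_0\ge-0.016$ and $\omega_1\ge-0.006$. $\square$

To check the hypothesis of Lemma 2.3, set $\phi(k,l)=\frac k{k+1}\cdot\frac l{l+1}$. For $v_l=a(M,k)a(N,l)$ with $k+l=t$, $0<k<M$ and $0<l<N$, we have
$$\rho:=\frac{v_{l-1}v_{l+1}}{v_l^2}=\phi(k,l)^3\,\phi(M-k,N-l)^r\Big(1+\frac1{M+k}\Big)^s\Big(1+\frac1{N+l}\Big)^s.\tag{2.8}$$
Since $\log\frac k{k+1}$ is increasing and concave,
$$\phi(k,l)\ge\phi(g,h)\quad\text{if }k,l\ge g,\ \ k+l\ge g+h\ \text{ and }\ h\ge g\ge1.\tag{2.9}$$

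## 3. Proof of Theorem 1.1

In Lemmas 3.1–3.4 we keep $(r,s)\in\{(2,1),(1,2)\}$ and put $\varepsilon=r-s$. Fix $1\le M<N$, and write
$$j=N-M,\qquad S=M+N,\qquad P=MN.$$
Let $D_t$ be the coefficient of $q^t$ in
$$A_{M-1}(r,s;q)A_N(r,s;q)-A_M(r,s;q)A_{N-1}(r,s;q).$$
It vanishes unless $0<t<S$, which we assume. Put $T=S-t$, $c=t/S$ and $\gamma=c+\varepsilon$. For $k+l=t$ define
$$X=l-cN=cM-k,\qquad x=\frac kM=c-\frac XM,\qquad y=\frac lN=c+\frac XN,$$
and
$$Q=(1+\varepsilon x)(1+\varepsilon y)=\gamma^2-\frac{\gamma jX+X^2}P,\qquad R=4c-cQ-\frac{jX}P.\tag{3.1}$$
For a function $f$ of $(k,l)$, set
$$\langle f\rangle=\sum_{k+l=t}b(M,k)b(N,l)f(k,l).$$
On the support of this sum,
$$0\le x,y\le1,\qquad\max\{x,y\}\ge c,\qquad-(1-c)M\le X\le cM.\tag{3.2}$$

We use the two expectations $\mathbb E_0f=\langle f\rangle/\langle1\rangle$ and $\mathbb Ef=\langle fQ\rangle/\langle Q\rangle$, the second only when $\langle Q\rangle>0$. By (2.1), the weights of $\mathbb E$ are
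$$a(M,k)a(N,l)\ \ \text{if }\varepsilon=1,\qquad a(M-1,k)a(N-1,l)\ \ \text{if }\varepsilon=-1.$$
Both weight sequences are real-rooted by Lemma 2.1. Let $\mu,\sigma^2,\kappa$ be the mean, variance and third central moment of $X$ under $\mathbb E$, and let $\mu_0,\sigma_0^2,\kappa_0$ be those under $\mathbb E_0$. Observe that
$$l-k=cj+2X.\tag{3.3}$$

**Lemma 3.1.** *We have*
$$D_t=\frac SP\langle X(4-Q)\rangle\tag{3.4}$$
*and*
$$\frac{c^2P^2}SD_t=j\langle X^2R\rangle-\langle X^3Q\rangle.\tag{3.5}$$
*If $\langle Q\rangle>0$, then*
$$(\mu-\mu_0)\,\mathbb E_0Q\le\frac{1-\varepsilon j}P\sigma_0^2.\tag{3.6}$$

*Proof.* By (2.1),
$$D_t=\langle(1-x)^r(1+y)^s-(1+x)^s(1-y)^r\rangle=\langle(y-x)(4-Q)\rangle.$$
This is (3.4), since $y-x=SX/P$.

Let $F(x)=(1-x^2)(1-\varepsilon x)$. By (2.2), both $\langle x^3F(y)\rangle$ and $\langle y^3F(x)\rangle$ equal
$$\sum_{k+l=t-1}b(M,k)b(N,l)F(k/M)F(l/N).$$
Subtracting, we obtain the telescoping identity
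$$\big\langle(y-x)\big((x+y)^2-xyQ\big)\big\rangle=0.$$
Consequently
$$c^2D_t=\big\langle(y-x)\big(4c^2-(x+y)^2-(c^2-xy)Q\big)\big\rangle.$$
Substituting $x+y=2c-jX/P$ and $c^2-xy=(cjX+X^2)/P$ gives (3.5).

By (2.2), the ratio $b(n,k+1)/b(n,k)$ increases with $n$. Hence $b(M,k)b(N,l)\ge b(M,l)b(N,k)$ for $l\ge k$, and so $\mathbb E_0(l-k)\ge0$. By (3.3), this means that $\gamma j+2\mu_0\ge\varepsilon j$. Now (3.1) gives
$$(\mu-\mu_0)\,\mathbb E_0Q=\mathbb E_0\big((X-\mu_0)Q\big)=-\frac{(\gamma j+2\mu_0)\sigma_0^2+\kappa_0}P,$$
and (3.6) follows from (2.4). $\square$

**Lemma 3.2.** *We have $D_t\ge0$ if $t\le3$. When $\varepsilon=1$, we also have $D_t\ge0$ if $T\le2$ or $S\le10$.*

*Proof.* Put $J=j^2$, so that $S^2=J+4P$. We have
$$b(n,1)=n^3,\qquad b(n,2)=\frac{n^3(n^2-1)(n-\varepsilon)}8,\qquad b(n,3)=b(n,2)\frac{(n^2-4)(n-2\varepsilon)}{27}.$$
Expanding (3.4) gives
$$\begin{aligned}
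D_1/j&=3S-\varepsilon,\\
4D_2/j&=P\big(3(M-2\varepsilon)(N-2\varepsilon)+4\big)+(J-1)(3J+15P-5\varepsilon S+2),\\
24D_3/j&=SU-\varepsilon V,
\end{aligned}$$
where
$$\begin{aligned}
U&=4P^3+(J+3)P^2+(6J^2+3J-33)P+(J-1)(J-4)(J+5),\\
V&=16P^3+(32J-36)P^2+(25J^2-81J)P+(J-1)(J-4)(4J+2).
\end{aligned}$$

Clearly $D_1>0$. As $S\le2P$, we have $D_2>0$ if $\varepsilon=-1$ or $M\ge2$. If $\varepsilon=M=1$, then $4D_2/j=N(4+(N-2)(3J+10N-6))>0$.

If $J\ge4$, every term of $U$ and $V$ is nonnegative. If $J=1$, then $U=4P(P-2)(P+3)$ and $V=4P(P-2)(4P+7)$ are again nonnegative. So $D_3\ge0$ when $\varepsilon=-1$. If $S\ge7$, then $P\ge6$ and
$$7U-V=P\big((12P^2-25JP+17J^2)+(57P+102J-231)\big)+3(J-1)(J-4)(J+11)\ge0.$$
So $D_3\ge0$ also when $\varepsilon=1$ and $S\ge7$.

Now let $\varepsilon=1$. The two highest coefficients of $\beta_m(q)\beta_n(q)$ are
$$\binom{2m}m\binom{2n}n\quad\text{and}\quad\frac{m^2+n^2}2\binom{2m}m\binom{2n}n.$$
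Since $\binom{2n}n/\binom{2n-2}{n-1}=4-2/n$ is increasing, both are larger at $(m,n)=(M-1,N)$ than at $(M,N-1)$. This covers $T\le2$.

The remaining cases appear in the table. Each row lists the coefficient of $q^t$ in $\beta_m(q)\beta_{S-1-m}(q)$ for $0\le m\le(S-1)/2$.

| $S$ | $t$ | $m=0$ | $m=1$ | $m=2$ | $m=3$ | $m=4$ |
|---|---|---|---|---|---|---|
| 6 | 3 | 5600 | 1640 | 1316 | | |
| 7 | 4 | 47250 | 14350 | 10030 | 9540 | |
| 8 | 4 | 404250 | 114450 | 82950 | 70430 | |
| 8 | 5 | 349272 | 111132 | 71652 | 63720 | |
| 9 | 4 | 2425500 | 698250 | 488250 | 396750 | 381340 |
| 9 | 5 | 4036032 | 1157772 | 785232 | 659652 | 616000 |
| 9 | 6 | 2354352 | 782628 | 484008 | 404572 | 389200 |
| 10 | 4 | 11351340 | 3460380 | 2263506 | 1828890 | 1669220 |
| 10 | 5 | 31783752 | 8887032 | 6082272 | 4867632 | 4462752 |
| 10 | 6 | 35315280 | 10426416 | 6700848 | 5524176 | 5004160 |
| 10 | 7 | 14826240 | 5120544 | 3108072 | 2475144 | 2292080 |

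Every row is decreasing, as required. $\square$

**Lemma 3.3.** *If $(r,s)=(2,1)$, then $D_t\ge0$.*

*Proof.* By Lemma 3.2 we may assume $t\ge4$, $T\ge3$ and $S\ge11$. Here $\gamma=1+c$, and $\gamma\le Q\le4$ by (3.2). By (3.6) we have $\mu\le\mu_0$. If $\mu\ge0$, then
$$\langle X(4-Q)\rangle=4\mu_0\langle1\rangle-\mu\langle Q\rangle\ge\mu\langle4-Q\rangle\ge0,$$
and (3.4) gives $D_t\ge0$. So we assume $\mu<0$.

*Step 1. Reduction to a moment inequality.* Define
$$\lambda_0=\frac{4c}{\gamma^2}-c=\frac{c(1-c)(3+c)}{(1+c)^2},\qquad
\lambda=\begin{cases}c(2-c)/(1+c)&\text{if }c\le1/3,\\ \lambda_0&\text{if }c\ge1/3.\end{cases}$$
We show that it suffices to prove
$$\mathbb EX^3\le j\lambda\,\mathbb EX^2.\tag{3.7}$$
From (3.1),
$$R-\lambda_0Q=\frac{(3c-1)jX}{\gamma P}+\frac{4cX^2}{\gamma^2P}.$$

Let $c\le1/3$. Since $jX/P\le c$ and $Q\ge\gamma$, we get
$$R\ge\lambda_0Q-\frac{c(1-3c)}{\gamma^2}Q=\lambda Q.$$
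So (3.7) and (3.5) imply $D_t\ge0$.

Let $c>1/3$, and put $\lambda_1=(3c-1)j/(\gamma^3P)>0$. By (3.2),
$$-\lambda_1X\le\frac{(3c-1)(1-c)}{\gamma^3}\le\lambda_0\le\frac{4c}{\gamma^2}.$$
Therefore
$$R-(\lambda_0+\lambda_1X)Q=\frac{X^2}P\Big(\frac{4c}{\gamma^2}+\lambda_1(\gamma j+X)\Big)\ge0,$$
and in particular $R\ge0$. If $\mathbb EX^3\le0$, then (3.5) gives $D_t\ge0$ at once. Otherwise $\langle X^2R\rangle\ge\lambda\langle X^2Q\rangle$, and again (3.7) suffices.

By (2.4),
$$\mathbb EX^3=\kappa+3\mu\sigma^2+\mu^3\le(1+3\mu)\sigma^2.$$
Thus (3.7) holds if $j\lambda\ge1$ or $\mu\le-1/3$. From now on we assume
$$j\lambda<1\quad\text{and}\quad-\tfrac13<\mu<0.\tag{3.8}$$

*Step 2. The second moment.* We claim that
$$\mathbb EX^2\ge0.256.\tag{3.9}$$
By Lemma 2.3, it is enough to show that the ratio $\rho$ in (2.8) is at least $0.03$ whenever $|X|\le0.51$.

The function $\lambda/c$ is decreasing in $c$, while $\lambda/(1-c)$ is increasing for $c\ge1/2$. Both equal $7/9$ at $c=1/2$. With $\eta=j/S$, condition (3.8) therefore gives
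$$\eta\min\{t,T\}<9/7.$$
Put $k'=M-k$ and $l'=N-l$, so that $k'+l'=T$. For $|X|\le0.51$ we have
$$k,l\ge cM-0.51=\frac{1-\eta}2\,t-0.51\quad\text{and}\quad k',l'\ge\frac{1-\eta}2\,T-0.51.$$
We apply (2.8) and (2.9) in three cases.

*Case 1.* $t\ge5$ and $T\ge5$. Then $\eta<9/35$, so $k,l,k',l'\ge2$. Hence $\rho\ge\phi(2,3)^5=1/32>0.03$.

*Case 2.* $t=4$. Then $T\ge7$ and $c\le4/11$. So $\lambda/c\ge259/225>8/7$, and (3.8) gives $\eta<7/32$. It follows that $k=l=2$ and $k',l'\ge3$. Hence $\rho\ge(4/9)^3(3/5)^2>0.03$.

*Case 3.* $T\in\{3,4\}$. Then $\eta<3/7$, so $k',l'\ge1$ and $M>2S/7>3$. Also $c\ge7/11$, so $cM\ge28/11$ and $k,l\ge3$. If $T=4$, then $t\ge7$ and
$$\rho\ge(3/5)^3(3/8)^2>0.03.$$
If $T=3$ and $t\ge10$, then $\rho\ge(21/32)^3/9>0.03$. If $T=3$ and $t\in\{8,9\}$, the last two factors in (2.8) have product at least $1+4/(S+t)\ge25/21$, and so
$$\rho\ge\frac19\Big(\frac58\Big)^3\frac{25}{21}>0.03.$$
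This proves (3.9).

*Step 3. The third moment.* By (3.3), Theorem 2.1 applies with $\delta=cj/2+\mu$. Since $\mu<0$ and $\chi'\ge-1/2$, inequality (2.6) yields
$$\kappa\le j\chi\Big(\frac c2\Big)+\mu\chi'\Big(\frac c2\Big)-\frac{3(1-c)\mu^2}j+\frac{2\mu^3}{j^2}\le j\chi\Big(\frac c2\Big)-\frac\mu2.$$
Using (3.8) and (3.9), we deduce that
$$\mathbb EX^3=\kappa+3\mu\,\mathbb EX^2-2\mu^3\le j\chi\Big(\frac c2\Big)+\mu\Big(3\,\mathbb EX^2-\frac12-2\mu^2\Big)\le j\chi\Big(\frac c2\Big).$$
Finally,
$$\frac{\chi(c/2)}\lambda=\begin{cases}(1-c^2)/4&\text{if }c\le1/3,\\ (2-c)(1+c)^2/(12+4c)&\text{if }c\ge1/3,\end{cases}$$
and both expressions are at most $0.256$. For the second one, this amounts to $c^3+2\cdot0.536\ge1.976c$. That follows from the AM-GM inequality, because $27\cdot0.536^2>1.976^3$. Together with (3.9), this proves (3.7). $\square$

**Lemma 3.4.** *If $(r,s)=(1,2)$, then $D_t\ge0$.*

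*Proof.* By Lemma 3.2 we may assume $t\ge4$. By (3.2), we have $0\le Q\le1-c$ and $jX/P\le c(1-M/N)$. Hence
$$R\ge2cQ+\frac{cK}N,\quad\text{where }K=3cN+M.\tag{3.10}$$
Note that $cN>t/2\ge2$, and that $cN=t-c>3$ when $M=1$. So $K\ge8$ always, and $K\ge10$ if $M\ge4$.

Suppose that $D_t<0$. By (3.5) and (3.10) we have $\langle Q\rangle>0$. Put $\mu_+=\max\{\mu,0\}$. We first show that
$$\mu_+\langle Q\rangle\le\frac{8j}{3P}\langle X^2\rangle\quad\text{and}\quad\mathbb EX^3\le\kappa+3cM\mu_+.\tag{3.11}$$
Both are clear if $\mu\le0$, so let $\mu>0$. By (3.4) we have $4\mu_0<\mu\,\mathbb E_0Q\le\mu$. Then (3.6) gives
$$\frac34\mu\,\mathbb E_0Q\le\frac{j+1}P\sigma_0^2\le\frac{2j}P\,\mathbb E_0X^2,$$
which is the first inequality.

For the second, observe that $Q=(M-k)(N-l)/P$. Multiplying the weights of $\mathbb E_0$ by $M-k$ raises the mean of $X$ by $\sigma_0^2/\mathbb E_0(M-k)$, which is at most $1$ by (2.4). Multiplying further by $N-l$, a decreasing function of $X$, does not raise the mean. So $\mu\le\mu_0+1$, and hence $\mu<4/3$. Also $\sigma^2\le\mathbb Ek=cM-\mu$ by (2.4). Thus $3\sigma^2+\mu^2\le3cM$, and (3.11) follows.

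*Case 1.* $2cj\ge1$. Then $\kappa\le\sigma^2\le2cj\,\mathbb EX^2$. By (3.11) and (3.10),
$$\langle X^3Q\rangle\le2cj\langle X^2Q\rangle+\frac{8cj}N\langle X^2\rangle\le j\langle X^2R\rangle.$$

*Case 2.* $2cj<1$. Then $c<1/2$, so $T>t$ and
$$(1-c)M>cM=\frac{t-cj}2>\frac74.$$
In particular $M\ge4$. If $|X|\le0.51$, then $k$, $l$, $M-k$ and $N-l$ are all at least $2$.

Apply (2.8) with $M-1$ and $N-1$ in place of $M$ and $N$. If $T\ge6$, then $\rho\ge(4/9)^3(3/8)>0.03$. If $T=5$, then $t=M=4$ and $k=2$, so $\rho\ge(4/9)^3(1/3)(6/5)^2>0.03$. Thus $\mathbb EX^2>1/4$ by Lemma 2.3, and (2.5) gives
$$\kappa\le\frac{cj}2+\mu\le2cj\,\mathbb EX^2+\mu_+.$$
As $3cM+1\le15cM/4$, we obtain from (3.11) and (3.10) that
$$\langle X^3Q\rangle\le2cj\langle X^2Q\rangle+\frac{10cj}N\langle X^2\rangle\le j\langle X^2R\rangle.$$

In both cases (3.5) gives $D_t\ge0$, a contradiction. $\square$

*Proof of Theorem 1.1.* (i) Lemmas 3.3 and 3.4 cover $r+s=3$. The case $r=s=1$ is contained in [WZ, Corollary 3.4], since the differences in question are $2\times2$ Hankel minors.

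(ii) Let $d=r+s$, and put
$$g(n)=n^r(n+1)^s\quad\text{and}\quad h(n)=\binom n2^r\binom{n+2}2^s.$$
For $n\ge3$, the coefficient of $q^2$ in (1.3) is
$$h(n+1)-2h(n)+h(n-1)+g(n-1)g(n+1)-g(n)^2.$$
The polynomials $g$ and $h$ have leading terms $n^d$ and $n^{2d}/2^d$. So this coefficient equals
$$d\Big(\frac{4d-2}{2^d}-1\Big)n^{2d-2}+O(n^{2d-3}).\tag{3.12}$$
As $4d-2<2^d$ for $d\ge4$, part (ii) follows.

(iii) Suppose that $d=r+s\ge3$, and let $\partial$ be the forward difference operator in $n$. Since $A_n(r,s;q)=1+g(n)q+O(q^2)$, row and column operations give
$$\det[A_{n+i+j}(r,s;q)]_{0\le i,j\le2}=\big(\partial^2g(n)\,\partial^4g(n)-(\partial^3g(n))^2\big)q^2+O(q^3).$$
The coefficient of $q^2$ is a polynomial in $n$ with leading term $-d^2(d-1)^2(d-2)n^{2d-6}$. Fix a large $n$. Then the determinant is negative for small $q>0$, so the sequence has neither moment property. For $r=s=1$ it has both, by [WZ, Corollary 3.4]. $\square$

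*Remark* 3.1. The quantity $2^d-4d+2$, which governs the sign in (3.12), also occurs in work of E. Hillion and O. Johnson [HJ] on the Tsallis entropy of Bernoulli sums.

## 4. Two open problems

Theorem 1.1(i) does not cover $(r,s)=(3,0)$, and the following conjecture is not settled here.

**Conjecture 4.1** (Sun [S26])**.** *The sequence $(\sum_{k=0}^n\binom nk^3q^k)_{n\ge8}$ is $q$-log-convex.*

A positive answer to the next question would strengthen the $q$-log-convexity of (1.1) in another direction.

**Problem 4.1.** *Does every nonzero root of $\beta_{n-1}(q)\beta_{n+1}(q)-\beta_n(q)^2$ have negative real part, for each $n\ge1$?*
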